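\documentclass[letterpaper,12pt]{amsart}
\title{Symbolic Powers of Secant Varieties of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\co}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Sullivant calls an ideal differentially perfect when the $s$-th symbolic power of its $r$-th secant ideal is always a sum of products of higher secant ideals, as happens for generic determinantal ideals. We prove this formula for every smooth complex projective surface, in all sufficiently high Veronese re-embeddings, whenever $r\le 2$ or $s\le 2$. This gives all symbolic powers of the variety of secant lines and the symbolic square of every higher secant variety. The generators are products of catalecticant minors. For arbitrary $r$ and $s$ we prove the formula modulo the next secant ideal. As an application we solve the containment problem for the surface and for its variety of secant lines.
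\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be the homogeneous ideal of a nondegenerate complex projective variety $X$. By the theorem of Nagata and Zariski, the symbolic power $I^{(s)}$ consists of the polynomials vanishing to order at least $s$ along the cone over $X$. The secant ideal $I^{\{r\}}$ consists of the polynomials vanishing on the span of any $r$ points of $X$. Sullivant \cite[\S 2]{Su} linked the two constructions by the containment
\begin{equation}\label{eq:sullivant}
\sum_{\lambda\vdash s} I^{\{r+\lambda_1-1\}} I^{\{r+\lambda_2-1\}}\cdots I^{\{r+\lambda_l-1\}}\ \subseteq\ \left(I^{\{r\}}\right)^{(s)},
\end{equation}
where $\lambda=(\lambda_1,\ldots,\lambda_l)$ runs over the partitions of $s$. He called $I$ \emph{differentially perfect} if equality always holds.

The model case is the ideal of $2\times2$ minors of a generic matrix \cite{DEP}. Rational normal curves were treated by Conca \cite{Co}. Using Gr\"obner degenerations to edge ideals of perfect graphs, Sullivant recovered these results and proved equality for the scrolls $\nu_d(\pp^1)\times\pp^k$ and the surfaces $\nu_d(\pp^1)\times\nu_2(\pp^1)$. All of these varieties are homogeneous. Our purpose is to show that the formula also governs varieties with no symmetry or combinatorial structure, once the embedding is positive enough.

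Throughout, $X$ is a smooth irreducible complex projective surface and $H$ is an ample line bundle. For large $a$ and $b$, embed $X$ by $H^{a+b}$ and let $I\subset \Sym H^0(X,H^{a+b})$ be its ideal. Bases $(u_i)$ of $H^0(X,H^a)$ and $(v_j)$ of $H^0(X,H^b)$ give the \emph{catalecticant matrix} $(u_iv_j)$, whose entries are linear forms. We write $I_m$ for the ideal of its $m\times m$ minors.

\begin{thm}\label{thm:main}
Let $r$ and $s$ be positive integers with $r\le2$ or $s\le 2$. There is an integer $n_0$ such that for all $a,b\ge n_0$,
$$\left(I^{\{r\}}\right)^{(s)}\ =\ \sum_{\lambda\vdash s} I_{r+\lambda_1}I_{r+\lambda_2}\cdots I_{r+\lambda_l}.$$
In particular, equality holds in \eqref{eq:sullivant}.
\end{thm}

With no restriction on $r$ and $s$, the formula holds modulo the next ideal of minors.

\begin{thm}\label{thm:modulo}
For all positive integers $r$ and $s$ there is an integer $n_0$ such that for all $a,b\ge n_0$,
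$$I_{r+1}^{\,s}\ \subseteq\ \left(I^{\{r\}}\right)^{(s)}\ \subseteq\ I_{r+1}^{\,s}+I_{r+2}.$$
\end{thm}

The closest earlier work concerns the case $s=1$. Choi, Lacini, Park and Sheridan \cite{CLPS} proved that $I^{\{r\}}$ is generated in degree $r+1$ for a sufficiently ample embedding of a surface, and hence by the lowest graded piece of $I^{(r)}$. Agostini and Park \cite[Theorem B]{AP} then proved that $I^{\{r\}}=I_{r+1}$. Both results apply to all sufficiently ample line bundles, not only to powers of one. The cases $s\ge2$ are the subject of this paper.

Two limitations should be stated. We do not prove the full formula when $r$ and $s$ are both at least $3$. Also, $n_0$ depends on $X$, $H$, $r$ and $s$ and is not effective, so we do not claim that one embedding works for all $s$.

The paper is organized as follows. In Section \ref{sec:prelim} we translate symbolic powers into symmetric functions of points, and bound the degrees of their generators independently of the embedding. Section \ref{sec:graph} contains the combinatorial input, a factorization theorem for symmetric functions whose variables are colored by the vertices of a bipartite graph. In Section \ref{sec:plane} we degenerate the affine plane to the infinite path, which gives the local form of the case $r=1$. We prove this together with a version for the tangential projection of the plane. In Section \ref{sec:secant} we use that version to handle $r=2$, and we use the Hilbert scheme to prove the local form of Theorem \ref{thm:modulo}. Section \ref{sec:surface} passes from the plane to arbitrary surfaces and gives the application to containments.

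We end the introduction with an example. Let $X=\nu_{a+b}(\pp^2)$ with $a$ and $b$ large. The catalecticant is the matrix $(z_{\alpha+\beta})$, where $\alpha,\beta\in\nn^3$ have $|\alpha|=a$ and $|\beta|=b$. Theorem \ref{thm:main} gives
$$I^{(3)}=I_4+I_3I_2+I_2^3,\qquad \left(I^{\{2\}}\right)^{(3)}=I_5+I_4I_3+I_3^3,\qquad \left(I^{\{7\}}\right)^{(2)}=I_9+I_8^2.$$
The usual quadratic initial ideal of $I$ comes from the subdivision of a large triangle by the triangular lattice. The nine lattice points surrounding a unit triangle form an induced $9$-cycle. So this initial ideal is the edge ideal of an imperfect graph, and by \cite[\S3]{Su} it is not differentially perfect. We avoid this obstruction by degenerating only one of the two coordinates of the surface.

\section{Preliminaries}\label{sec:prelim}

For a complex vector space $V$, let $\Lambda_d(V)=(V^{\otimes d})^{\fS_d}$ and $\Lambda(V)=\bigoplus_{d\ge0}\Lambda_d(V)$. Our spaces $V$ consist of functions, or sections of a line bundle, on some variety. An element of $\Lambda_d(V)$ is then a symmetric function of a \emph{configuration} $(p_1,\ldots,p_d)$ of points, which need not be distinct. In the argument of such a function, $p^m$ stands for $m$ copies of $p$. The \emph{shuffle product} of $f\in\Lambda_e(V)$ and $g\in\Lambda_{d-e}(V)$ is
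$$(f\star g)(p_1,\ldots,p_d)=\sum_{U\subseteq[d],\ |U|=e}f(p_U)\,g(p_{[d]\setminus U}).$$
The identity of $V$ extends to a ring isomorphism $\Sym V\cong(\Lambda(V),\star)$, which is polarization up to a scalar in each degree. We identify the two rings. Under this identification an $m\times m$ minor $\det(u_iv_j)$ becomes
\begin{equation}\label{eq:minor}
\det\big(u_i(p_j)\big)\cdot\det\big(v_i(p_j)\big).
\end{equation}

\begin{defn}
Let $Z_{r,s}$ be the set of configurations in which all but at most $s-1$ entries belong to a set of at most $r$ points. A symmetric function has \emph{level at most $k$} if it vanishes whenever $k+1$ of its arguments coincide.
\end{defn}

The functions \eqref{eq:minor} have level at most $1$. A shuffle product of $k$ functions of level at most $1$ has level at most $k$. The next lemma is a variant of the use of polarization in \cite{SS}.

\begin{lemma}\label{lem:polar}
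A form $f$ of degree $d$ lies in $(I^{\{r\}})^{(s)}$ if and only if, as a symmetric section on $X^d$, it vanishes on $Z_{r,s}$.
\end{lemma}

\begin{proof}
If $d<s$, both conditions say that $f=0$. Let $d\ge s$. By the Nagata--Zariski theorem and Euler's formula, $f$ lies in the symbolic power exactly when its derivatives of order $s-1$ vanish at all vectors $w=t_1p_1+\cdots+t_rp_r$ with the $p_i$ in the cone over $X$. This cone spans the ambient space, so it is enough to differentiate in directions $q_1,\ldots,q_{s-1}$ taken from the cone. In terms of the multilinear form $f$, the condition is $f(w^{d-s+1},q_1,\ldots,q_{s-1})=0$. Expanding in the $t_i$ gives the conditions $f(p_1^{m_1},\ldots,p_r^{m_r},q_1,\ldots,q_{s-1})=0$ for all $m_i\ge0$ with sum $d-s+1$.
\end{proof}

In particular $I_m\subseteq I^{\{m-1\}}$. By \eqref{eq:sullivant}, the products of minors in Theorem \ref{thm:main} lie in $(I^{\{r\}})^{(s)}$ for all $r$ and $s$. So only the upper bounds in Theorems \ref{thm:main} and \ref{thm:modulo} need proof.

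The following proposition allows us to work in finitely many degrees. Its proof is the method of Sam \cite{Sa}.

\begin{prop}\label{prop:bound}
Given $X$, $H$, $r$ and $s$, there is an integer $d_0$ such that $(I^{\{r\}})^{(s)}$ is generated in degrees at most $d_0$ for the embedding by every very ample power $H^n$.
\end{prop}

\begin{proof}
Write the section ring $\bigoplus_n H^0(X,H^n)$ as a quotient of a positively graded polynomial ring $P$ in finitely many variables, and fix a term order on $P$. The space $P_n^{\otimes d}$ has a basis of words $(w_1,\ldots,w_d)$ whose letters are monomials of degree $n$. Order these words lexicographically. Let $T_{n,d}\subseteq P_n^{\otimes d}$ be the space of tensors, symmetric or not, whose associated section on $X^d$ vanishes on $Z_{r,s}$. Note that $T_{n,0}=0$.

Two operations preserve this family of spaces. The first multiplies each tensor factor by a monomial, all these monomials having the same degree. The second inserts a new letter in any position; here we use that deleting an entry from a configuration in $Z_{r,s}$ leaves a configuration in $Z_{r,s}$. Both operations commute with taking leading words.

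Write $w\preceq w'$ if there is an increasing injection $\iota$ such that $w_j$ divides $w'_{\iota(j)}$ for all $j$. By the lemmas of Dickson and Higman \cite{Hi}, this is a well-quasi-order. So the set of leading words of nonzero elements of all the $T_{n,d}$ has finitely many minimal elements. Let $d_0$ be their largest length.

If $F\in T_{n,d}$ is nonzero, its leading word is obtained from a minimal word by one multiplication followed by insertions. So it is the leading word of a tensor obtained by insertions from some $T_{n,e}$ with $e\le d_0$. Subtracting and repeating, we write $F$ as a sum of such tensors. Now lift an element of $(I^{\{r\}})^{(s)}$ of degree $d$ to $T_{n,d}$, express it in this way, map to $H^0(X,H^n)^{\otimes d}$ and symmetrize. By Lemma \ref{lem:polar}, each term becomes a product of linear forms with an element of $(I^{\{r\}})^{(s)}$ of degree at most $d_0$.
\end{proof}

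\section{Symmetric Functions on Bipartite Graphs}\label{sec:graph}

Let $G$ be a bipartite graph, possibly infinite, with vertex classes $C_0$ and $C_1$. We call its vertices \emph{colors}. A \emph{content} is a finitely supported vector $\bfn=(n_i)$ of nonnegative integers indexed by the colors. Let $\Omega_\bfn$ be the ring of polynomials in variables $y_{i,1},\ldots,y_{i,n_i}$, for all colors $i$, that are symmetric in the variables of each color. Then
$$\Omega=\bigoplus_\bfn\Omega_\bfn=\Lambda\Big(\bigoplus_{i}\cc[y]\Big)$$
is a ring under the shuffle product, which distributes the variables of each color among the factors in all possible ways.

We say that $f\in\Omega_\bfn$ has \emph{$G$-level at most $k$} if it vanishes whenever $k+1$ variables are set equal whose colors form a vertex or an edge of $G$. The polynomial
$$\Delta_\bfn=\prod_i\prod_{\alpha<\beta}(y_{i,\alpha}-y_{i,\beta})^2\prod_{\substack{ij\in E(G)\\ i\in C_0,\ j\in C_1}}\prod_{\alpha,\beta}(y_{i,\alpha}-y_{j,\beta})$$
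has $G$-level at most $1$.

\begin{thm}\label{thm:graph}
For $k\ge1$, the elements of $\Omega_\bfn$ of $G$-level at most $k$ are spanned by the products
$$(\Delta_{\bfn^1}g_1)\star\cdots\star(\Delta_{\bfn^k}g_k),\qquad \bfn^1+\cdots+\bfn^k=\bfn,\quad g_l\in\Omega_{\bfn^l}.$$
\end{thm}

The proof uses the Gordon filtration. This technique is due to Feigin and Stoyanovsky \cite{FS} for one color, and Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT} used it for two colors. The divisibility statements below are standard in that setting, and we include proofs.

\begin{lemma}\label{lem:divide}
Let $R$ be a polynomial ring over $\cc$ and let $g\in R[y_1,\ldots,y_{a+b}]$.
\begin{enumerate}
\item Suppose that $g$ is symmetric, that $a\ge b$, and that $g(u^{a+j},v^{b-j})=0$ for $1\le j\le b$. Then $(u-v)^{2b}$ divides $g(u^a,v^b)$.
\item Suppose that $a,b\le k<a+b$ and that $g$ vanishes whenever $k+1$ of its variables coincide. Then $(u-v)^{a+b-k}$ divides $g(u^a,v^b)$.
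\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the functional
$$h\ \longmapsto\ \sigma h(u)+\tau\,\frac{h(v)-h(u)}{v-u}$$
to $g$ in each of its variables. The result is a polynomial $\Gamma\in R[u,v,\sigma,\tau]$. Substituting $\sigma=\alpha+\beta$ and $\tau=(v-u)\beta$ turns the functional into $h\mapsto\alpha h(u)+\beta h(v)$, so
$$\Gamma=\sum_i\binom{a+b}{i}\alpha^i\beta^{a+b-i}g(u^i,v^{a+b-i}).$$
The terms with $i>a$ vanish by hypothesis, and those with $i<b$ vanish by symmetry. Hence $\Gamma$ is divisible by $\alpha^b\beta^b$ over the fraction field of $R[u,v]$. The linear forms $\tau$ and $(v-u)\sigma-\tau$ are primitive. By Gauss's lemma, $\Gamma$ is therefore divisible in $R[u,v,\sigma,\tau]$ by
$$\tau^b\big((v-u)\sigma-\tau\big)^b=(v-u)^{2b}\alpha^b\beta^b.$$
Now take the coefficient of $\alpha^a\beta^b$.

(2) The polynomial $g(u^a,u+z_1,\ldots,u+z_b)$ vanishes when any $k+1-a$ of the $z_j$ are zero. So each of its monomials involves at least $a+b-k$ of the $z_j$. Set every $z_j$ equal to $v-u$.
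\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The products in the statement have $G$-level at most $k$, by the pigeonhole principle.

Let $\mu=(\mu^i)$ consist of a partition $\mu^i$ of $n_i$ for each color $i$. We regard the parts $c$ of $\mu$ as distinct objects, each with a color and a size $|c|$. Let $\varphi_\mu$ be the substitution that divides the variables into groups according to $\mu$ and sets those in the group $c$ equal to a new variable $t_c$. Choose a total order on the $\mu$ that refines colorwise dominance. The smallest $\mu$ has all parts of size one, and for it $\varphi_\mu$ is injective.

Let $f\ne0$ have $G$-level at most $k$, and let $\mu$ be largest with $\varphi_\mu(f)\neq0$. It suffices to find a linear combination $F$ of the given products with $\varphi_\mu(F)=\varphi_\mu(f)$ and $\varphi_\nu(F)=0$ for $\nu>\mu$. Indeed, we can then replace $f$ by $f-F$ and continue downward.

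All parts of $\mu$ have size at most $k$. Moving variables from a part to another part of the same color and at least the same size raises $\mu$ in dominance. So Lemma \ref{lem:divide}(1) applies to any two parts of the same color. Lemma \ref{lem:divide}(2) applies to parts of adjacent colors whose sizes add up to more than $k$. It follows that $\varphi_\mu(f)=\Theta_\mu h$, where $h$ is a polynomial and
$$\Theta_\mu=\prod_{\text{same color}}(t_c-t_{c'})^{2\min(|c|,|c'|)}\prod_{\text{adjacent colors}}(t_c-t_{c'})^{\max(|c|+|c'|-k,\,0)}.$$
Here each pair of parts is taken once, and in the second product the color of $c$ is in $C_0$. The polynomial $h$ is symmetric in the variables $t_c$ of any given color and size.

We now use the bipartition. Let a part $c$ \emph{occupy} the indices $1,\ldots,|c|$ if its color is in $C_0$, and the indices $k-|c|+1,\ldots,k$ if its color is in $C_1$. Two parts of the same color share $\min(|c|,|c'|)$ indices. Two parts of adjacent colors share $\max(|c|+|c'|-k,0)$ indices. Let $n^l_i$ be the number of parts of color $i$ occupying $l$, and put
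$$F=(\Delta_{\bfn^1}g_1)\star\cdots\star(\Delta_{\bfn^k}g_k).$$

In a nonzero term of $\varphi_\nu(F)$, the variables of each part of $\nu$ go to distinct factors. For each color $i$ this gives a $0/1$ matrix with row sums $\nu^i$ and column sums $n_i^1,\ldots,n_i^k$. The column sums are a rearrangement of the conjugate of $\mu^i$, padded with zeros. Thus, for every $j$,
$$\nu^i_1+\cdots+\nu^i_j\ \le\ \sum_{l}\min(j,n_i^l)\ =\ \mu^i_1+\cdots+\mu^i_j.$$
So $\varphi_\nu(F)=0$ for $\nu>\mu$. If $\nu=\mu$, equality for all $j$ forces the ones in each column to fill the top rows. That is, each part goes to the factors that it occupies. Therefore
$$\varphi_\mu(F)=\Big(\prod_c|c|!\Big)\,\Theta_\mu\prod_{l=1}^k g_l(t_c : c\text{ occupies }l).$$

The products $\prod_l g_l$ span an algebra. For each $i$ and $a$, this algebra contains the power sums of the $t_c$ with color $i$ and $|c|\ge a$. Taking differences, it contains the power sums of the $t_c$ with color $i$ and $|c|=a$. Hence it contains $h$, as required.
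\end{proof}

\section{Symbolic Powers of the Plane}\label{sec:plane}

Let $R$ be the coordinate ring of a smooth affine surface and let $\fa\subseteq R$ be an ideal. Write $D_m(\fa)\subseteq\Lambda_m(\fa^2)$ for the span of the functions \eqref{eq:minor} with all $u_i,v_i\in\fa$, and put $D_0(\fa)=\cc$. We define two ideals of $\Lambda(R)$:
\begin{align*}
K_{r,s}(R)&=\{\text{symmetric functions vanishing on }Z_{r,s}\},\\
N_{r,s}(R)&=\big\langle D_{r+\lambda_1}(R)\star\cdots\star D_{r+\lambda_l}(R)\ :\ \lambda\vdash s\big\rangle.
\end{align*}
We have $N_{r,s}(R)\subseteq K_{r,s}(R)$, since any $r+\lambda_i$ distinct points include at least $\lambda_i$ outside a given set of $r$ points. Laplace expansion gives $D_{m+1}(R)\subseteq\langle D_m(R)\rangle$, and consequently
\begin{equation}\label{eq:member}
D_{m_1}(R)\star\cdots\star D_{m_k}(R)\subseteq N_{r,s}(R)\qquad\text{if}\quad m_1+\cdots+m_k\ge kr+s.
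\end{equation}

From now on $A=\cc[x,y]$ and $\fm=\langle x,y\rangle$. In the next theorem the case $\fa=\fm$ describes the projection of the plane from a tangent plane. It is the case needed for secant lines.

\begin{thm}\label{thm:level}
Let $\fa=A$ or $\fa=\fm$. Every $f\in\Lambda_d(\fa^2)$ of level at most $k$ is a linear combination of products $\delta_1\star\cdots\star\delta_k$ with $\delta_l\in D_{m_l}(\fa)$ and $m_1+\cdots+m_k=d$.
\end{thm}

Let $G$ be the path on $\nn$ with edges $\{i,i+1\}$. The decomposition $A=\bigoplus_i x^i\cc[y]$ identifies the ring $\Lambda(A)$ with $\Omega$. Explicitly, the component $f_\bfn$ of $f\in\Lambda_d(A)$ is the coefficient of $x^c=x_1^{c_1}\cdots x_d^{c_d}$, for any $c$ with $n_i$ entries equal to $i$. In this coefficient the variable $y_j$ has color $c_j$. Give $\Omega_\bfn$ the \emph{weight}
$$\sum_i n_i\,i^2=\sum_j c_j^2.$$
Weights add under the shuffle product. Coefficients of extreme monomials in $x$ were used in a similar way, with a lexicographic order, by Cavey \cite{Ca}.

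\begin{lemma}\label{lem:top}
If $f\in\Lambda_d(A)$ has level at most $k$, then each nonzero component $f_\bfn$ of maximal weight has $G$-level at most $k$.
\end{lemma}

\begin{proof}
Write $f=\sum_c f_c(y)x^c$. Let $c$ have content $\bfn$, with $c_1,\ldots,c_{k+1}\in\{i,i+1\}$. Setting $p_1=\cdots=p_{k+1}$ in $f$ and extracting a coefficient gives
$$\sum_{c'}f_{c'}(y,\ldots,y,y_{k+2},\ldots,y_d)=0.$$
The sum is over the $c'$ that have the same total as $c$ and agree with it beyond position $k+1$. By strict convexity, either $c'$ arises from $c$ by permuting the first $k+1$ entries, or $c'$ has larger weight. In the second case $f_{c'}=0$. The terms of the first kind are all equal because $f$ is symmetric, so they vanish.
\end{proof}

Put $Y_\bfn=1$ if $\fa=A$, and $Y_\bfn=\prod_\alpha y_{0,\alpha}^2\prod_\beta y_{1,\beta}$ if $\fa=\fm$. Since
$$\fm^2=y^2\cc[y]\oplus xy\,\cc[y]\oplus x^2A,$$
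multiplication by $Y_\bfn$ on each $\Omega_\bfn$ is in both cases a ring isomorphism from $\Lambda(A)$ onto $\Lambda(\fa^2)$.

\begin{lemma}\label{lem:lift}
Let $g\in\Omega_\bfn$ and $m=\sum_i n_i$. Some element of $D_m(\fa)$ equals $Y_\bfn\Delta_\bfn g$ plus components of weight smaller than that of $\bfn$.
\end{lemma}

\begin{proof}
Let $c$ have content $\bfn$, and put $\alpha_j=\lfloor c_j/2\rfloor$ and $\beta_j=\lceil c_j/2\rceil$. Consider the function \eqref{eq:minor} with $u_j=x^{\alpha_j}u_j'(y)$ and $v_j=x^{\beta_j}v_j'(y)$. Each monomial in $x$ that occurs is $x^{\alpha'+\beta'}$ for some rearrangements $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$. Its weight is
$$2\sum_j\alpha_j^2+2\sum_j\beta_j^2-\sum_j(\beta'_j-\alpha'_j)^2.$$
We have $\sum_j(\beta'_j-\alpha'_j)^2\ge\sum_j(\beta_j-\alpha_j)$, with equality exactly when every $\beta_j'-\alpha_j'$ is $0$ or $1$. In that case $\alpha'$ and $\beta'$ are the floor and the ceiling of $(\alpha'+\beta')/2$. The content $\bfn'$ of $\alpha'+\beta'$ then satisfies $n'_i+n'_{i+1}=n_i+n_{i+1}$ for all $i\ge-1$, where $n_{-1}=n'_{-1}=0$. So $\bfn'=\bfn$.

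Hence all other components have smaller weight than $\bfn$, and the component of content $\bfn$ is the coefficient of $x^\alpha$ in the first determinant times the coefficient of $x^\beta$ in the second. Up to sign this is a product $\prod_{i\ge-1}E_i$, where $E_i$ is a determinant in the variables of colors $i$ and $i+1$. It is formed from polynomials $u'_j$ if $i$ is even, and from polynomials $v'_j$ if $i$ is odd. These polynomials may be chosen freely, except that for $\fa=\fm$ those in $E_{-1}$ and $E_0$ must be divisible by $y$.

Each color belongs to two of the blocks $\{i,i+1\}$, so the Vandermonde determinants of the blocks multiply to $\pm\Delta_\bfn$. Taking linear combinations, we therefore obtain $Y_\bfn\Delta_\bfn\prod_i g_i$, where $g_i$ is any symmetric polynomial in all variables of colors $i$ and $i+1$ together. The products $\prod_ig_i$ span an algebra. Starting from the block $\{-1,0\}$ and subtracting, we see that it contains the power sums of each color. So it is all of $\Omega_\bfn$.
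\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The case $k=0$ is trivial. Let $k\ge1$, and induct on the maximal weight of $f$. Write a component of that weight as $f_\bfn=Y_\bfn h$. By Lemma \ref{lem:top}, $f_\bfn$ has $G$-level at most $k$. So does $h$, since $Y_\bfn$ stays nonzero when variables are set equal. By Theorem \ref{thm:graph}, $f_\bfn$ is a sum of products of $k$ factors of the form $Y_{\bfn^l}\Delta_{\bfn^l}g_l$. Lifting each factor by Lemma \ref{lem:lift} gives a sum of products $\delta_1\star\cdots\star\delta_k$ that equals $f_\bfn$ up to terms of smaller weight. Subtract these sums for all components of maximal weight. The result lies in $\Lambda_d(\fa^2)$, has level at most $k$, and is zero or has smaller maximal weight.
\end{proof}

\begin{cor}\label{cor:one}
For all $s\geq 1$ we have $K_{1,s}(A)=N_{1,s}(A)$.
\end{cor}

\begin{proof}
A nonzero element of $K_{1,s}(A)$ of degree $d$ has $d\ge s$ and level at most $k=d-s$. Apply Theorem \ref{thm:level} and \eqref{eq:member}.
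\end{proof}

\section{Symbolic Powers of the Secants of the Plane}\label{sec:secant}

\subsection{Secant Lines}

We pass from $r=1$ to $r=2$ by restricting a function to configurations with a point of the highest possible multiplicity, and moving that point to the origin. This is an algebraic form of the recursion by tangential projection that Bertram \cite{Be} used for secant varieties of curves.

\begin{lemma}\label{lem:translate}
Let $\delta\in D_m(\fm)$. There are finitely many $h_j\in A$ and $\tilde\delta_j\in D_{m+1}(A)$ such that
$$\delta(p_1-p,\ldots,p_m-p)=\sum_j h_j(p)\,\tilde\delta_j(p,p_1,\ldots,p_m).$$
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_m\in\fm$. Since $u_i(0)=0$, the determinant $\det(u_i(p_j-p))$ equals the $(m+1)\times(m+1)$ determinant of the functions $1,u_1(z-p),\ldots,u_m(z-p)$ evaluated at $z=p,p_1,\ldots,p_m$. Write each $u_i(z-p)$ as a sum of products of a polynomial in $p$ and a polynomial in $z$, and expand by multilinearity. Do the same for the second determinant in \eqref{eq:minor}.
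\end{proof}

\begin{thm}\label{thm:two}
For all $s\ge1$ we have $K_{2,s}(A)=N_{2,s}(A)$.
\end{thm}

\begin{proof}
Let $f\in K_{2,s}(A)$ be nonzero of degree $d$. Let $\ell\ge1$ be the largest multiplicity of a point in a configuration at which $f$ does not vanish. Then $f$ has level at most $\ell$, and $\ell\le d-s$. We induct on $\ell$.

If $2\ell\le d-s$, then $f\in N_{2,s}(A)$ by Theorem \ref{thm:level} with $k=\ell$ and by \eqref{eq:member}. So assume that $k=d-s-\ell$ satisfies $0\le k<\ell$. Put $e=d-\ell$ and
$$g(p;q_1,\ldots,q_e)=f(p^\ell,p+q_1,\ldots,p+q_e).$$

The function $f(p^{\ell+1},p_2,\ldots,p_e)$ is identically zero. Differentiating it in $p$ and using symmetry, we find that the first derivatives of $f$ in its $(\ell+1)$-st argument also vanish at these configurations. Thus $g$ vanishes to order two along $q_1=0$, and by symmetry $g\in A\otimes\Lambda_e(\fm^2)$.

If $k+1$ of the $q_j$ coincide, then at least $\ell+k+1=d-s+1$ arguments of $f$ lie in a set of at most two points. So $g$ has level at most $k$ in the $q_j$. Apply Theorem \ref{thm:level} with $\fa=\fm$ to the coefficient of each monomial in $p$, and then apply Lemma \ref{lem:translate} to each factor. We find that $f(p^\ell,p_1,\ldots,p_e)$ is a sum of terms
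\begin{equation}\label{eq:term}
h(p)\,\big(\tilde\delta_1(p,\cdot)\star\cdots\star\tilde\delta_k(p,\cdot)\big)(p_1,\ldots,p_e),
\end{equation}
where $h\in A$, $\tilde\delta_l\in D_{m_l+1}(A)$ and $m_1+\cdots+m_k=e$.

Let $\mathbf 1\in\Lambda_1(A)$ be the constant function of one point. Because $k<\ell$, we can form
$$F=\tilde\delta_1\star\cdots\star\tilde\delta_k\star h\star\underbrace{\mathbf 1\star\cdots\star\mathbf 1}_{\ell-k-1}\ \in\ \Lambda_d(A).$$
We have $\sum_l(m_l+1)=e+k=2k+s$, so $F\in N_{2,s}(A)$ by \eqref{eq:member}. Moreover $F$ is a product of $\ell$ factors of level at most $1$. So in a nonzero term of $F(p^\ell,p_1,\ldots,p_e)$ each factor receives exactly one of the $\ell$ copies of $p$, and this value of $F$ is $\ell!$ times \eqref{eq:term}.

Subtracting the corresponding functions $F/\ell!$ from $f$ leaves an element of $K_{2,s}(A)$ of level at most $\ell-1$. It is zero or lies in $N_{2,s}(A)$ by induction.
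\end{proof}

\subsection{Higher Secants}

Let $\mathcal H_n$ be the Hilbert scheme of $n$ points in the affine plane. It is smooth and irreducible, and the subschemes with fewer than $n-1$ points in their support form a locus of codimension at least two \cite{Fo}. Let $B$ be the tautological bundle of rank $n$, whose fiber at a subscheme $\xi$ is the coordinate ring of $\xi$. We use the following theorem, which is the $\fS_n$-invariant part of the description of global sections in \cite[Theorem 2.1]{Ha}.

\begin{thm}[Haiman]\label{thm:haiman}
For every $l\ge0$, the space $H^0(\mathcal H_n,B^{\otimes l})$ is generated by the image of $A^{\otimes l}$ as a module over $(A^{\otimes n})^{\fS_n}$.
\end{thm}

The divisor $\theta=0$ in the next proof is the boundary divisor of the secant bundle, which is also central in \cite{CLPS}.

\begin{lemma}\label{lem:hilb}
Let $n,k\ge1$ and $f\in\Lambda_d(A)$. Suppose that $f(p_1^{m_1},\ldots,p_n^{m_n})$ vanishes identically whenever the $m_i\ge0$ have sum $d$ and some $m_i<k$. Then some element of degree $d$ of the ideal $\langle D_n(A)\rangle^k$ agrees with $f$ on all configurations with at most $n$ distinct points.
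\end{lemma}

\begin{proof}
If $d<kn$, the zero element works, so let $d\ge kn$. Consider the ring homomorphism
$$\rho:\Lambda(A)=\Sym A\longrightarrow H^0(\mathcal H_n,\Sym B).$$
At a reduced subscheme $\xi=\{p_1,\ldots,p_n\}$, the fiber of $B$ has a basis of idempotents $t_1,\ldots,t_n$, and
\begin{equation}\label{eq:rho}
\rho(f)_\xi=\sum_{m_1+\cdots+m_n=d}f(p_1^{m_1},\ldots,p_n^{m_n})\,\frac{t_1^{m_1}\cdots t_n^{m_n}}{m_1!\cdots m_n!}.
\end{equation}

The multiplication of $B$ defines a map
$$\theta:(\det B)^{\otimes2}\to\Sym^nB,\qquad (u_1\wedge\cdots\wedge u_n)\otimes(v_1\wedge\cdots\wedge v_n)\mapsto\det(u_iv_j).$$
At a reduced $\xi$ its image is spanned by $t_1\cdots t_n$. By \eqref{eq:rho} and the hypothesis, $\theta^k$ divides $\rho(f)$ at the generic point of $\mathcal H_n$.

If $\xi$ is Gorenstein, some linear functional turns the multiplication of its coordinate ring into a nondegenerate pairing, so $\theta_\xi\ne0$. Subschemes with at least $n-1$ points in their support are Gorenstein. Thus, in a local trivialization of $B$, the coefficients of the polynomial $\theta$ have no common zero in codimension one. By Gauss's lemma and the smoothness of $\mathcal H_n$, the quotient $\rho(f)/\theta^k$ is a regular section of
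$$(\det B)^{\otimes 2k}\otimes\Sym^{d-kn}B.$$

This bundle is a direct summand of $B^{\otimes(d+kn)}$. By Theorem \ref{thm:haiman}, its sections are generated over $(A^{\otimes n})^{\fS_n}$ by the image of $(\bigwedge^nA)^{\otimes2k}\otimes\Sym^{d-kn}A$. Now $\bigwedge^nA$ is the module of alternating polynomials in $n$ points. Its map to $H^0(\mathcal H_n,\det B)$ is linear over $(A^{\otimes n})^{\fS_n}$, as one checks at reduced subschemes. So the coefficients can be absorbed into one factor $\bigwedge^nA$. Multiplying by $\theta^k$, we obtain $\rho(f)=\rho(F)$ for some $F\in\langle D_n(A)\rangle^k$ of degree $d$. The conclusion follows from \eqref{eq:rho}.
\end{proof}

\begin{thm}\label{thm:higher}
For all $r,s\ge1$,
$$K_{r,s}(A)\ \subseteq\ \langle D_{r+1}(A)\rangle^s+\langle D_{r+2}(A)\rangle.$$
In particular, $K_{r,s}(A)=N_{r,s}(A)$ for $s\le2$.
\end{thm}

\begin{proof}
An element $f\in K_{r,s}(A)$ of degree $d$ satisfies the hypothesis of Lemma \ref{lem:hilb} with $n=r+1$ and $k=s$. After subtracting an element of $\langle D_{r+1}(A)\rangle^s$, we may assume that $f$ vanishes on configurations with at most $r+1$ distinct points. Now apply the lemma with $k=1$ and $n=r+2,r+3,\ldots$ in turn. Each step subtracts an element of $\langle D_n(A)\rangle\subseteq\langle D_{r+2}(A)\rangle$ and leaves a function vanishing on configurations with at most $n$ distinct points. Once $n\ge d$ this function is zero.

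For $s\le2$ the right hand side of the containment is $N_{r,s}(A)$.
\end{proof}

\section{Symbolic Powers of Projective Surfaces}\label{sec:surface}

It remains to transfer these results to $X$. We work with coherent sheaves on symmetric products, as Agostini and Park \cite{AP} do for $s=1$. Fix $r$, $s$ and a finite set $\mathcal M$ of sequences $(m_1,\ldots,m_k)$ of positive integers. Let $N_{\mathcal M}(R)\subseteq\Lambda(R)$ be the ideal generated by the products $D_{m_1}(R)\star\cdots\star D_{m_k}(R)$ for the sequences in $\mathcal M$.

\begin{lemma}\label{lem:local}
If $K_{r,s}(A)\subseteq N_{\mathcal M}(A)$, then $K_{r,s}(R)\subseteq N_{\mathcal M}(R)$ for the coordinate ring $R$ of every smooth affine surface.
\end{lemma}

\begin{proof}
Fix a degree $d$. Let $\mathfrak K\subseteq R^{\otimes d}$ be the radical ideal of $Z_{r,s}$. Let $\mathfrak N\subseteq R^{\otimes d}$ be the ideal generated by the products $\delta_1(p_{U_1})\cdots\delta_k(p_{U_k})$, where $(m_1,\ldots,m_k)\in\mathcal M$, the $U_l\subseteq[d]$ are disjoint of sizes $m_l$, and $\delta_l\in D_{m_l}(R)$.

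The degree $d$ part of $K_{r,s}(R)$ is $\mathfrak K^{\fS_d}$. The degree $d$ part of $N_{\mathcal M}(R)$ is $\mathfrak N^{\fS_d}$. To see this, multiply a generator of $\mathfrak N$ by a pure tensor and symmetrize, first within each $U_l$ and within the complement of their union, and then over $\fS_d$. The space $D_m(R)$ is spanned by the products of two alternating functions, so it is stable under ordinary multiplication by symmetric functions. The result is therefore in $N_{\mathcal M}(R)$. The reverse inclusion is clear.

Both spaces are finite modules over $(R^{\otimes d})^{\fS_d}$. So we may check the inclusion after completing at a closed point, that is, at a cycle $\sum_i e_ix_i$ with distinct points $x_i$. Choose distinct points $x_i'$ of the plane, and isomorphisms between the complete local rings at $x_i$ and at $x'_i$. These give an $\fS_d$-equivariant isomorphism between the completion of $R^{\otimes d}$ at $\sum_i e_ix_i$ and that of $A^{\otimes d}$ at $\sum_i e_ix'_i$.

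This isomorphism matches the completions of the two ideals $\mathfrak K$, which are finite intersections of ideals of partial diagonals. It also matches the completions of the two ideals $\mathfrak N$. Indeed, $R$ has dense image in $\prod_i\widehat\co_{x_i}$ and ideals of the completion are closed, so the functions $u_j,v_j$ in \eqref{eq:minor} may be allowed to range over this product. Since completion commutes with taking invariants, the inclusion for $A$ gives the inclusion for $R$.
\end{proof}

\begin{prop}\label{prop:global}
If $K_{r,s}(A)\subseteq N_{\mathcal M}(A)$, then for all sufficiently large $a$ and $b$,
$$\left(I^{\{r\}}\right)^{(s)}\ \subseteq\ \sum_{(m_1,\ldots,m_k)\in\mathcal M}I_{m_1}\cdots I_{m_k}.$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:bound}, it suffices to prove the inclusion in one fixed degree $d$ for all large $a$ and $b$. Let $\pi:X^m\to X^{(m)}$ be the quotient by $\fS_m$. The bundle $H^{\boxtimes m}$ descends to an ample line bundle on $X^{(m)}$, and we denote twists by its $n$-th power by $(n)$. Thus $H^0(\co_{X^{(m)}}(n))=\Lambda_m(H^0(X,H^n))$.

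Let $\mathcal A_m$ be the alternating part of $\pi_*\co_{X^m}$, and let $\mathcal D_m\subseteq\co_{X^{(m)}}$ be the image of $\mathcal A_m\otimes\mathcal A_m$. We have $H^0(\mathcal A_m(a))=\bigwedge^mH^0(X,H^a)$. For large $a$ and $b$ the multiplication map
$$H^0(\mathcal A_m(a))\otimes H^0(\mathcal A_m(b))\longrightarrow H^0(\mathcal D_m(a+b))$$
is surjective. This follows from Fujita vanishing on $X^{(m)}\times X^{(m)}$, applied to the kernel of the surjection from $\mathcal A_m\boxtimes\mathcal A_m$ onto the sheaf $\mathcal D_m$ on the diagonal. By \eqref{eq:minor}, the space $H^0(\mathcal D_m(a+b))$ is then spanned by the $m\times m$ minors of the catalecticant.

For each sequence in $\mathcal M$ with $e=d-\sum_l m_l\ge0$, addition of cycles is a finite morphism
$$\sigma:X^{(m_1)}\times\cdots\times X^{(m_k)}\times X^{(e)}\longrightarrow X^{(d)}.$$
The shuffle product is linear over the symmetric functions of all $d$ points, so it gives a map of coherent sheaves
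\begin{equation}\label{eq:sheaf}
\bigoplus\sigma_*\big(\mathcal D_{m_1}\boxtimes\cdots\boxtimes\mathcal D_{m_k}\boxtimes\co_{X^{(e)}}\big)\longrightarrow\co_{X^{(d)}}.
\end{equation}
Let $\mathcal N$ be its image, and let $\mathcal K$ be the sheaf of symmetric functions vanishing on $Z_{r,s}$. The symmetric products of the affine open subsets of $X$ cover $X^{(d)}$, so $\mathcal K\subseteq\mathcal N$ by Lemma \ref{lem:local}.

By Lemma \ref{lem:polar}, the degree $d$ part of $(I^{\{r\}})^{(s)}$ is $H^0(\mathcal K(a+b))$, which lies in $H^0(\mathcal N(a+b))$. When $a+b$ is large, Serre vanishing shows that every section of $\mathcal N(a+b)$ lifts to the twisted source of \eqref{eq:sheaf}. By the projection and K\"unneth formulas, it is then a sum of products of elements of $H^0(\mathcal D_{m_1}(a+b)),\ldots,H^0(\mathcal D_{m_k}(a+b))$ with a form of degree $e$. Such a product lies in $I_{m_1}\cdots I_{m_k}$.
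\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:modulo}]
The lower bounds were noted after Lemma \ref{lem:polar}. For the upper bound in Theorem \ref{thm:main}, apply Proposition \ref{prop:global} to the sequences $(r+\lambda_1,\ldots,r+\lambda_l)$ with $\lambda\vdash s$. Its hypothesis is Corollary \ref{cor:one} if $r=1$, Theorem \ref{thm:two} if $r=2$, and Theorem \ref{thm:higher} if $s\le2$. Since $I_m\subseteq I^{\{m-1\}}$, equality in \eqref{eq:sullivant} follows.

For Theorem \ref{thm:modulo}, apply Proposition \ref{prop:global} to the sequence $(r+1,\ldots,r+1)$ of length $s$ and the sequence $(r+2)$. The hypothesis is Theorem \ref{thm:higher}.
\end{proof}

The explicit generators settle the containment problem for the surface and for its variety of secant lines. The answer does not depend on the surface, or on the codimension of the embedding.

\begin{cor}\label{cor:contain}
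Let $r\in\{1,2\}$ and $s,t\ge1$. For all sufficiently large $a$ and $b$, the ideal $(I^{\{r\}})^{(s)}$ has initial degree $r+s$ and is generated in degrees at most $(r+1)s$. Moreover,
$$\left(I^{\{r\}}\right)^{(s)}\subseteq\left(I^{\{r\}}\right)^t\qquad\text{if and only if}\qquad s\ge(r+1)t-r.$$
\end{cor}

\begin{proof}
The product indexed by $\lambda$ in Theorem \ref{thm:main} is generated in degree $lr+s$, where $1\le l\le s$. Once the catalecticant has at least $r+s$ rows and columns, its minors of size $r+s$ are nonzero by \eqref{eq:minor}. This proves the statements on degrees.

Laplace expansion shows that $I_{r+j}$ lies in the power of $I_{r+1}$ with exponent
$$\left\lfloor\frac{r+j}{r+1}\right\rfloor=\left\lceil \frac{j}{r+1}\right\rceil.$$
Hence $(I^{\{r\}})^{(s)}\subseteq(I^{\{r\}})^{\lceil s/(r+1)\rceil}$, and this exponent is at least $t$ when $s\ge(r+1)t-r$. Conversely, $(I^{\{r\}})^t$ has no nonzero element of degree less than $(r+1)t$. So the containment forces $r+s\ge(r+1)t$.
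\end{proof}

By Proposition \ref{prop:global}, the remaining cases of Theorem \ref{thm:main} would follow, for all surfaces at once, from a positive answer to the first question below. It is close to the radicality problem for diagonal Specht ideals studied in \cite{ERV}. The proof of Theorem \ref{thm:two} does not iterate directly, because the space $\fm^2$ is not stable under translations.

\begin{ques}
\begin{enumerate}
\item Is $K_{r,s}(A)=N_{r,s}(A)$ when $r,s\ge3$?
\item Can $n_0$ in Theorem \ref{thm:main} be taken to be linear in $r$ and $s$?
\end{enumerate}
\end{ques}

\begin{thebibliography}{99}

\bibitem{AP} D.~Agostini and J.~Park, Determinantal ideals of secant varieties, arXiv:2510.01895.

\bibitem{Be} A.~Bertram, Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space, \emph{J. Differential Geom.} \textbf{35} (1992), 429--469.

\bibitem{Ca} I.~Cavey, Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces, arXiv:2203.02843.

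\bibitem{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan, Singularities and syzygies of secant varieties of smooth projective varieties, arXiv:2502.19703.

\bibitem{Co} A.~Conca, Straightening law and powers of determinantal ideals of Hankel matrices, \emph{Adv. Math.} \textbf{138} (1998), 263--292.

\bibitem{DEP} C.~De Concini, D.~Eisenbud and C.~Procesi, Young diagrams and determinantal varieties, \emph{Invent. Math.} \textbf{56} (1980), 129--165.

\bibitem{ERV} A.~Escofet, C.~Riener and H.~Verdure, Diagonal Specht ideals and their varieties, arXiv:2610.07955.

\bibitem{FJMMT} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama, Fermionic formulas for $(k,3)$-admissible configurations, arXiv:math/0212347.

\bibitem{FS} B.~Feigin and A.~Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} \textbf{28} (1994), 55--72.

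\bibitem{Fo} J.~Fogarty, Algebraic families on an algebraic surface, I and II, \emph{Amer. J. Math.} \textbf{90} (1968), 511--521, and \textbf{95} (1973), 660--687.

\bibitem{Ha} M.~Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, \emph{Invent. Math.} \textbf{149} (2002), 371--407.

\bibitem{Hi} G.~Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 326--336.

\bibitem{Sa} S.~V~Sam, Ideals of bounded rank symmetric tensors are generated in bounded degree, \emph{Invent. Math.} \textbf{207} (2017), 1--21.

\bibitem{SS} J.~Sidman and S.~Sullivant, Prolongations and computational algebra, \emph{Canad. J. Math.} \textbf{61} (2009), 930--949.

\bibitem{Su} S.~Sullivant, Combinatorial symbolic powers, \emph{J. Algebra} \textbf{319} (2008), 115--142; arXiv:math/0608542.

\end{thebibliography}

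\end{document}
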